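# When does the Poincaré mapping of a polynomial Abel equation have finitely many fixed points?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(a,b)$ be the number of complex limit cycles of a polynomial Abel equation $y'=p(x)y^2+q(x)y^3$, that is, of isolated fixed points of all branches of its Poincaré mapping from $x=a$ to $x=b$. Françoise, Roytvarf and Yomdin found an explicitly solvable equation for which this number is infinite. We show that this is the rule, and we determine the exceptions. Outside an explicit resonant class, which occurs only when $\deg q=2\deg p+1$, we list all $p,q,a,b$ with $N(a,b)<\infty$. For every equation, resonant or not, we prove that $N$ is bounded if and only if $p,q$ are linearly dependent or there is a rational first integral.

## 1. Introduction

This paper concerns the periodic solutions of the Abel equation
$$y'=p(x)y^2+q(x)y^3,\qquad p,q\in\mathbb C[x].\tag{1.1}$$
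Continuing solutions along a path from $a$ to $b$ gives a branch of the Poincaré mapping $y(a)\mapsto y(b)$. We call the isolated fixed points of these branches *limit cycles*, and denote their number by $N(a,b)$. Pugh's problem asks for a bound on the real limit cycles along a real segment. We consider two complex counterparts.

**a.** For which $p,q,a,b$ is $N(a,b)$ finite?

**b.** For which $p,q$ is $N(a,b)$ bounded independently of $a,b$?

Françoise, Roytvarf and Yomdin [FRY] studied the integrable equation $y'=y^2+cxy^3$ with $a=0$. They obtained $n$ limit cycles for $c=\frac14\left(1-(2n+1)^{-2}\right)$, and infinitely many for $c=\frac14$. Their method relies on an explicit first integral.

Let $P,Q$ be primitives of $p,q$. We call (1.1) *resonant* if $\deg Q=2\deg P>0$ and
$$\lim_{x\to\infty}\frac{2Q}{P^2}=\frac{1-\delta^2}{4}\quad\text{with }\delta\in\mathbb Q,\ 0\le\delta<1 .$$
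Theorem 3.1 answers question **a** for all other equations and all $a,b$. The number $N(a,b)$ is infinite with exactly three exceptions: $p,q$ are linearly dependent; there is a rational first integral; or $P(a)=P(b)$ and one of $P,Q$ is a quadratic polynomial in the other.

Theorem 3.2 answers question **b** for all equations: $N$ is bounded only in the first two of these cases, and otherwise it is not even locally integrable. We do not settle question **a** for resonant equations. Example 3.1 shows that the list of exceptions is longer there.

For closed loops on leaves, Ilyashenko [Il] proved that a *generic* polynomial vector field has infinitely many homologically independent complex limit cycles; see also [SRO, GK]. We count initial values rather than homology classes, and our fields are not generic. The use of the holonomy at infinity comes from these works. The approximation of flows by iterates of parabolic germs comes from the theory of non-solvable groups of germs [Na, BLL]. Here solvable groups must be treated too, and the fixed points must survive the passage from $a$ to $b$.

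The foliation at infinity used below appears in the study of invariant curves and integrability of Liénard equations [Zo, De]; its local analogue appears in [CM]. Our use of Lüroth's theorem follows Christopher [Ch]; see also [Ga]. A uniform bound for the real limit cycles of planar fields has been announced in [OA]. We do not use it.

The plan is the following. Section 2 describes the equation near $x=\infty$. Section 3 states the two theorems and treats the simplest exceptions. Section 4 constructs limit cycles near $y=0$, and Section 5 analyzes three models. Theorem 3.1 is proved in Section 6, and Theorem 3.2 in Section 7.

## 2. The Abel equation

Unless stated otherwise, $p$ and $q$ are linearly independent. With $u=1/y$, equation (1.1) becomes the foliation
$$u\,du+u\,dP+dQ=0\tag{2.1}$$
of $\mathbb C^2$, singular where $u=q(x)=0$. The line $u=0$ is not invariant, so a path in a leaf can be pushed off it. Thus, away from $y=0$, the branches of the Poincaré mapping are exactly the holonomy maps between vertical lines. Put
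$$m=\max\left(\deg P,\tfrac12\deg Q\right),\qquad c=\lim_{x\to\infty}2Q/P^2\in\mathbb C\cup\{\infty\}.$$

### 2.1. Domain of regularity of small solutions

**Lemma 2.1.** *There is $\varepsilon>0$ with the following property. If $r\ge1$, $|x_0|\le r$ and $|y_0|r^m\le\varepsilon$, then the solution through $(x_0,y_0)$ is holomorphic for $|x|\le r$ and satisfies $|y(x)-y_0|\le|y_0|/2$ there.*

**Proof:** On this disk $|p|\le Kr^{m-1}$ and $|q|\le Kr^{2m-1}$, with $K$ independent of $r$. While $|u|\ge r^m$, we have $|u'|=|p+q/u|\le2Kr^{m-1}$. So $u$ changes by at most $4Kr^m$ along a segment, whereas $|u(x_0)|\ge r^m/\varepsilon$. ∎

### 2.2. The equation at infinity

Assume that $m$ is an integer, which is automatic if $c\neq\infty$. Choose a coordinate $t$ at $x=\infty$ with $P=t^{-m}$ if $c\ne\infty$, and with $Q=-\frac12t^{-2m}$ if $c=\infty$. With $v=ut^m$, equation (2.1) reads
$$\frac{dt}{dv}=\frac{tv}{\Delta(t,v)},\qquad \Delta=mv^2+A(t)v+B(t),\tag{2.2}$$
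where $A=-t^{m+1}dP/dt$ and $B=-t^{2m+1}dQ/dt$ are holomorphic at $0$.

The line $E=\{t=0\}$ is invariant. Its singular points are the roots $v_1,v_2$ of $\Delta(0,v)$. When they are distinct, write
$$\frac v{\Delta(0,v)}=\frac{\lambda_1}{v-v_1}+\frac{\lambda_2}{v-v_2},\qquad \lambda_1+\lambda_2=\frac1m,\qquad\lambda_1v_2+\lambda_2v_1=0 .$$
If $c\ne\infty$, then $A=m$ and $\Delta(0,v)=m(v^2+v+c)$. Put $\delta=\sqrt{1-4c}$, taken nonnegative when real. Then
$$v_{1,2}=\frac{-1\mp\delta}2,\qquad\lambda_{1,2}=\frac{\delta\pm1}{2m\delta}.$$
If $c=\infty$, then $B=-m$ and $A(0)=0$, so $v_{1,2}=\mp1$ and $\lambda_{1,2}=1/(2m)$.

Fix a transversal $S=\{v=v_*\}$ with $|v_*|$ large. A loop $\gamma$ in $\mathbb C\setminus\{v_1,v_2\}$ based at $v_*$ gives a holonomy germ $h_\gamma(t)$. These germs form a group $G$.

Suppose $v_1\neq v_2$. Take simple loops $\gamma_1,\gamma_2$ around $v_1,v_2$ whose product is the circle $|v|=|v_*|$. Let $h_1,h_2$ be their holonomies, and $h_0$ that of the circle. Any two of these three germs generate $G$. The multiplier $h_j'(0)$ equals $e^{2\pi i\lambda_j}$ for $j=1,2$.

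A germ $t+\alpha t^{k+1}+\cdots$ with $\alpha\ne0$ is called *parabolic of order $k$*. Let $M(v)$ be the branch of $\mathrm{const}\cdot(v-v_1)^{\lambda_1}(v-v_2)^{\lambda_2}$ with $M(v_*)=1$.

**Lemma 2.2.** *Let $\Delta^0$ define a second equation (2.2), with holonomies $h^0_\gamma$, and let $\Delta-\Delta^0=t^jD(v)+O(t^{j+1})$ with $j\ge1$. If $M$ returns to $1$ along $\gamma$, then*
$$h_\gamma(t)=h^0_\gamma(t)-t^{j+1}\int_\gamma M^j\frac{vD(v)}{\Delta(0,v)^2}\,dv+O(t^{j+2}).$$

**Proof:** The two solutions with initial value $t$ are $tM(v)+O(t^2)$, and they differ by $O(t^{j+1})$. So their logarithmic derivatives differ by $-t^jM^jvD/\Delta(0,v)^2+O(t^{j+1})$. Integrate along $\gamma$. ∎

### 2.3. Singularities at infinity

If $c=0$, then $v_2=0$ and $B$ vanishes to order $k=2m-\deg Q$. Apply Lemma 2.2 with $\Delta^0=mv(v+1)$ and $\gamma=\gamma_2$. Here $h^0_\gamma=\mathrm{id}$, and the integrand has a simple pole at $v=0$. Hence
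$$h_2\text{ is parabolic of order }k=2m-\deg Q\qquad(c=0).\tag{2.3}$$

We use two classical facts about the equation $t\,dv/dt=\Delta/v$ near $(0,v_j)$, $v_j\ne0$; see [In, IY].

*Briot–Bouquet.* If $\lambda_j<0$ or $v_1=v_2$, there is a holomorphic solution $v=\hat v(t)$ with $\hat v(0)=v_j$.

*Poincaré–Dulac.* If $\lambda_j>0$, there are local holomorphic coordinates $(t,s)$ in which
$$t\,ds/dt=s/\lambda_j+\epsilon\,t^{1/\lambda_j},$$
where $\epsilon=0$ unless $1/\lambda_j$ is an integer.

If $\epsilon=0$, the leaves other than $s=0$ are $t=Cs^{\lambda_j}$, and $h_j$ is conjugate to a rotation. If $\epsilon\neq0$, we call the node *logarithmic*. With $k=1/\lambda_j$, it has the first integral
$$\tau=st^{-k}-\epsilon\log t,\tag{2.4}$$
which shows that $h_j^k$ is parabolic of order $k$.

## 3. Fixed points of the Poincaré mapping

**Definition 3.1.** A number $y_0\in\mathbb C$ is a *limit cycle* for $(a,b)$ if there is a path from $a$ to $b$ such that:

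- the solution with $y(a)=y_0$ continues analytically along the path and has $y(b)=y_0$;
- the germ at $y_0$ of the Poincaré mapping along this path is not the identity.

We denote the number of such $y_0$ by $N(a,b)$. The case $a=b$ is allowed.

By Hurwitz's theorem $N$ is lower semicontinuous, hence measurable. In the following two theorems $p$ and $q$ may be linearly dependent.

**Theorem 3.1.** *Let (1.1) be non-resonant, and let $a,b\in\mathbb C$. Then $N(a,b)$ is finite if and only if one of the following holds:*

*(i) $p$ and $q$ are linearly dependent;*

*(ii) the equation has a nonconstant rational first integral;*

*(iii) $P(a)=P(b)$, and one of $P,Q$ is a quadratic polynomial in the other.*

*In all other cases the limit cycles accumulate at $y=0$, except possibly when $Q$ is a quadratic polynomial in $P$.*

**Theorem 3.2.** *Let $p,q$ be arbitrary polynomials. If (i) or (ii) holds, then $N$ is bounded on $\mathbb C^2$. Otherwise the integral of $N$ over some bounded subset of $\mathbb C^2$ is infinite.*

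The proofs are completed in Sections 6 and 7. We begin with the easy direction.

**Proposition 3.1.** *Under (i) or (ii), $N$ is bounded.*

**Proof:** Under (i), every branch $\phi$ of the Poincaré mapping preserves a fixed nonzero field $(\alpha y^2+\beta y^3)\partial_y$. If $\phi$ fixes a point where the field does not vanish, then $\phi=\mathrm{id}$. So $N\le2$.

Under (ii), the foliation of the $(x,y)$-plane is regular and transversal to the vertical lines. So the first integral restricts on these lines to nonconstant rational functions $H_a,H_b$ of bounded degree, and $H_b\circ\phi=H_a$. If $H_a\not\equiv H_b$, every limit cycle solves $H_a=H_b$. If $H_a\equiv H_b$, every limit cycle is a critical point of $H_a$. ∎

Suppose now that $P=\tilde P\circ W$ and $Q=\tilde Q\circ W$ for polynomials $\tilde P,\tilde Q,W$. We call the equation defined by $\tilde P,\tilde Q$ the *quotient*.

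**Lemma 3.1.** *Every limit cycle for $(a,b)$ is a limit cycle of the quotient for $(W(a),W(b))$. Conversely, a limit cycle of the quotient is a limit cycle for $(a,b)$ if its leaf contains a point $(W(a),y_1)$ with $|y_1|$ sufficiently small.*

**Proof:** For the first claim, project the path by $W$.

For the second, insert in the given path a detour along the leaf to $(W(a),y_1)$ and back, and cut the path at that point. Lift the first part so that it starts at $a$, and the second so that it ends at $b$. Join the two loose ends, which lie in $W^{-1}(W(a))$, by a segment. This segment projects to a loop in a fixed disk. By Lemma 2.1, the solutions with small initial values are holomorphic in that disk. So the segment does not change the germ of the Poincaré mapping. ∎

**Example 3.1.** Non-resonance cannot be omitted from Theorem 3.1. Take $p=3x$ and $q=x^3-1$, so that $c=2/9$ and $\delta=1/3$.

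The substitution $x=\dot z/z$, $u=\dot x$ identifies (2.1) with the projectivization of the linear equation $\dddot z=z$. Outside three invariant lines, its leaves in $\mathbb P^2$ are
$$[C_0e^T:C_1e^{\omega T}:C_2e^{\omega^2T}],\qquad \omega=e^{2\pi i/3}.$$
They are transcendental and simply connected. Hence $N(a,a)\le4$, although none of (i)–(iii) holds. Pulling back by $W=x^2$ gives examples with $b=-a\ne a$.

## 4. Fixed points near the zero solution

Fix $a$ and $b$. We write $(*)$ for the statement that *the limit cycles for $(a,b)$ accumulate at $y=0$*.

On $S$ we have $y=t^m/v_*$. Since $|v_*|$ is large, Lemma 2.1 applies to the solution through the point $t\in S$, with $r=2|x(t)|$. Let $z_a(t)$ and $z_b(t)$ be its values at $a$ and $b$. They are holomorphic and comparable to $t^m$, so they vanish to order exactly $m$ at $t=0$.

The same lemma applies along the whole circle $|v|=|v_*|$. So $h_0$ preserves $z_a$, and therefore has finite order.

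We have $z_b=z_a+(P(b)-P(a))z_a^2+\cdots$. Therefore
$$z_b=z_a\circ\psi,$$
where the germ $\psi$ is tangent to the identity. Let $l$ be its order, with $l=\infty$ if $\psi=\mathrm{id}$. Then $l\ge m$, with equality exactly when $P(a)\ne P(b)$.

Let $g$ be any holonomy map between open subsets of $S$. If a small $t_0\ne0$ is an isolated fixed point of $\psi\circ g$, then $z_a(t_0)$ is a limit cycle. So $(*)$ follows once we find such points $t_0$ tending to $0$.

**Proposition 4.1.** *Let $G$ contain a parabolic germ $f=t+\alpha t^{k+1}+\cdots$ of order $k$. Each of the following conditions implies $(*)$:*

*(a) some $h\in G$ has a multiplier $\mu$ with $\mu^{2k}\ne1$;*

*(b) $G$ contains a parabolic germ of order $k'\ne k$;*

*(c) $l<k$;*

*(d) $l>k$, and leaves with nontrivial holonomy meet $S$ at arbitrarily small $t\neq0$.*

**Proof:** Put $t=r\zeta$ and let $r\to0$. In the coordinate $\zeta$, the germ $\psi$ tends to the identity, and each element of $G$ tends to its linear part. For real $T$, the iterate $f^{[T/r^k]}$ is an Euler approximation to the flow $e^{TY}$ of $Y=\alpha\zeta^{k+1}\partial_\zeta$. It converges to this flow near any point whose real trajectory exists up to time $T$. The same holds for every parabolic element of $G$, with its own order.

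Suppose some composition of these limit maps has an isolated fixed point $\zeta_0\ne0$. Then Hurwitz's theorem gives an isolated fixed point of some $\psi\circ g$ near $r\zeta_0$, for every small $r$. This proves $(*)$. We find such a composition in cases (a) and (b).

(a) Suppose first that $\mu^k\notin\mathbb R$. The fields $Y$ and $\mu^{-k}Y$, which come from $f$ and $hfh^{-1}$, are independent over $\mathbb R$ at each point of $\mathbb C^*$. So a composition of their real flows takes $\mu\zeta_0$ to $\zeta_0$, for any chosen $\zeta_0\neq0$. Precede it by $\zeta\mapsto\mu\zeta$. The resulting map fixes $\zeta_0$ and does not preserve $Y$, so it is not the identity.

If $\mu^k\in\mathbb R$, then $h^{2k}$ has a positive multiplier different from $1$. Use this germ instead of $h$, and take $\zeta_0$ on a ray which is a real trajectory of $Y$.

(b) The commutator of the two germs is parabolic of order $k+k'$. So we have the real flows of three monomial fields $Y_1,Y_2,Y_3$ of distinct degrees. Choose $\zeta_0\ne0$ where $Y_1,Y_2$ are independent over $\mathbb R$. By the implicit function theorem there are smooth real functions $T_1(T),T_2(T)$, vanishing at $0$, such that
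$$e^{T_1Y_1}\circ e^{T_2Y_2}\circ e^{TY_3}(\zeta_0)=\zeta_0 .$$
If all these maps were the identity, differentiation at $T=0$ would give a linear relation between $Y_1,Y_2,Y_3$. There is no such relation.

(c) Write $\psi=t+\beta t^{l+1}+\cdots$ and take $r=n^{-1/(k-l)}$. Then $nr^k=r^l\to0$, and
$$r^{-l-1}\left(\psi(f^n(r\zeta))-r\zeta\right)\to\alpha\zeta^{k+1}+\beta\zeta^{l+1}$$
locally uniformly. The limit has a nonzero root, so Hurwitz's theorem applies.

(d) Let $g\ne\mathrm{id}$ be a holonomy germ fixing a small $t_0\ne0$. Replacing $f$ by $f^{-1}$ if necessary, we may assume that $t_0$ lies in an attracting petal of $f$. The Fatou coordinate $\tau$ of this petal is injective and satisfies $\tau\circ f=\tau+1$ and $\tau'\sim1/(\alpha t^{k+1})$; see [Mi]. So $\tau\circ\psi-\tau=O(|t|^{l-k})$ along the orbits of points near $t_0$. Consequently, uniformly near $t_0$,
$$\tau\circ\psi\circ f^n\circ g-\tau\circ f^n\to\tau\circ g-\tau .$$
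The limit has an isolated zero at $t_0$. By Hurwitz's theorem, $\psi\circ f^n\circ g\circ f^{-n}$ has isolated fixed points tending to $0$. ∎

**Proposition 4.2.** *Suppose that $v_j$ is a logarithmic node with $1/\lambda_j=k$, and that some $h\in G$ has a multiplier $\mu$ with $\mu^k\ne1$. Then $(*)$ holds.*

**Proof:** Transport $\psi$ and $h$ by holonomy to a transversal $s=s_0$ near the node. Restrict the first integral (2.4) to this transversal.

We claim that two small points with the same value of $\tau$ modulo $2\pi i\epsilon$ lie on one leaf. They correspond to two values of $\theta=\log t$ on the curve
$$t=e^\theta,\qquad s=e^{k\theta}(\tau+\epsilon\theta).$$
Move each value of $\theta$ horizontally to the left, by $\rho$ say. Along the way $|s|\le e^{-k\rho}(|s_0|+|\epsilon|\rho|t|^k)\le|s_0|$, where $t$ is the starting point. Far to the left, the two half-lines can be joined vertically without leaving the chart. This proves the claim. The resulting holonomy preserves the corresponding branches of $\tau$.

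Now $F=\tau\circ\psi\circ h-\tau$ is meromorphic at $0$, and it has a pole because $\mu^k\ne1$. So $F(t_n)=2\pi i\epsilon n$ for some $t_n\to0$. Let $g$ be the holonomy just constructed from $\psi(h(t_n))$ to $t_n$. Since $F$ is nonconstant, $\psi(h(t_n))$ is an isolated fixed point of $\psi\circ h\circ g$. ∎

## 5. Analysis of three models

### 5.1. The linear model

We first extend the examples of [FRY].

**Proposition 5.1.** *Consider $y'=y^2+cxy^3$ with $c\ne0$. If $\delta\in\mathbb Q\setminus\{0\}$, there is a rational first integral. Otherwise $N(a,a)\le3$, and $N(a,b)=\infty$ for all $a\ne b$.*

**Proof:** The leaves are the orbits of the linear field $\dot x=u$, $\dot u=-cx-u$. Its matrix $\Lambda$ has eigenvalues $v_1,v_2$. If $\delta$ is rational and nonzero, their ratio is rational, which gives the first integral.

In the other cases $e^{T\Lambda}\neq I$ for $T\ne0$. So the orbits outside the eigenlines are injectively parametrized by $T\in\mathbb C$, and have trivial holonomy. This gives $N(a,a)\le3$.

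Let $a\ne b$. Write $e^{T\Lambda}=\alpha(T)I+\beta(T)\Lambda$; its determinant is $e^{-T}$. When $\beta\neq0$, the equation $e^{T\Lambda}(a,u)=(b,u)$ is equivalent to $u=(b-\alpha a)/\beta$ together with
$$F(T)=-b+\big[(a+b)\alpha-b\beta\big]-ae^{-T}=0 .$$
The bracket is nonzero and involves only the exponents $v_1,v_2$, which differ from $0$ and $-1$. So $F$ is an exponential polynomial with at least two distinct exponents. By Hadamard's theorem it has infinitely many zeros.

At a zero of $\beta$ we have $F=(\alpha-1)(b-a\alpha)$, and $\alpha=e^{v_1T}$ is injective on the zeros of $\beta$. So at most two zeros of $F$ are lost.

The points $(a,u)$ and $(b,u)$ cannot lie on one eigenline, so distinct $T$ give distinct $u$. The set of all these periodic values $u$ is countable, so no branch is the identity. Hence every nonzero one gives a limit cycle. ∎

**Corollary 5.1.** *Let $Q$ be a quadratic polynomial in $P$. If $P(a)=P(b)$, then $N(a,b)<\infty$. If $P(a)\ne P(b)$ and $\delta\notin\mathbb Q$, then $N(a,b)=\infty$.*

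**Proof:** Choose the constants of integration so that $Q=\frac c2P^2$. The quotient by $W=P$ is the linear model. The first claim follows from Lemma 3.1 and Propositions 3.1 and 5.1.

Suppose $\delta\notin\mathbb R$. An orbit outside the eigenlines meets the axis $x=0$ in a geometric progression with ratio $e^{2\pi iv_1/\delta}$, whose modulus is not $1$. So by Lemma 2.1 it contains points $(W(a),y_1)$ with $y_1$ arbitrarily small. Lemma 3.1 now lifts the limit cycles of the model.

Suppose $\delta$ is real and irrational. Since $\Delta$ does not depend on $t$, the germ $h_1$ is an irrational rotation $t\mapsto\mu t$. Choose $n\to\infty$ with $\mu^n\to1$. The functions $\psi(\mu^nt)/t-1$ do not vanish at $0$. They converge to $\psi(t)/t-1$, which has an isolated zero there. Hurwitz's theorem gives $(*)$. ∎

### 5.2. The Airy model

**Proposition 5.2.** *If $P$ is a quadratic polynomial in $Q$ and $P(a)=P(b)$, then $N(a,b)\le1$.*

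**Proof:** By Lemma 3.1 we may assume $Q=x$ and $\deg P=2$. With $w=u+P(x)$, equation (2.1) becomes the Riccati equation
$$dx/dw=P(x)-w .$$
Its solutions are single-valued meromorphic functions on $\mathbb C$, and every leaf has trivial holonomy. The points $(a,u)$ and $(b,u)$ have the same $w$, so they lie on one leaf only if $a=b$. Thus only $y=0$ can be a limit cycle. ∎

### 5.3. The Bessel model

**Proposition 5.3.** *If $\deg P=2$ and $\deg Q=3$, then $(*)$ holds for all $a,b$.*

**Proof:** Here $c=0$ and $m=2$. By (2.3), $h_2$ is parabolic of order $1$. If the node $v_1=-1$ is logarithmic, then $h_1^2$ is parabolic of order $2$, and Proposition 4.1(b) applies. So assume it is not logarithmic. Then there is a holomorphic solution $v(t)$ with $v(0)=-1$.

Rescale $x$ so that $P$ is monic, and let $\eta$ be the leading coefficient of $q$. Choose the constant in $R=P-\eta x+\mathrm{const}$ so that $q=\eta R+\beta x$ for some $\beta\in\mathbb C$. With $w=u+R(x)$ we get
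$$\frac{dw}{dx}=\frac{\eta w+\beta x}{R-w}.$$
The solution $v(t)$ gives a solution $w(x)=O(x)$, meromorphic at $\infty$. The equation yields $w'=O(1/x)$, so $w$ is bounded. It then yields $w'=\beta/x+O(x^{-2})$, and hence $\beta=0$.

Translate $x$ so that $R=x^2-\eta^2\nu^2$ with $\operatorname{Re}\nu\ge0$. The foliation is now the Riccati equation $\eta w\,dx/dw=R(x)-w$. The substitution $x=-\eta wJ'/J$ turns it into
$$(w\,d/dw)^2J=(\nu^2+w/\eta^2)J,$$
a form of Bessel's equation of order $2\nu$. Its monodromy around $w=0$ is never scalar: the eigenvalues $e^{\pm2\pi i\nu}$ are distinct if $2\nu\notin\mathbb Z$, and otherwise the second solution contains a logarithm.

Consider the solution
$$J=w^\nu\Phi(w),\qquad\Phi=\sum_{n\ge0}\frac{(w/\eta^2)^n}{n!\,(2\nu+1)\cdots(2\nu+n)}.$$
It gives a single-valued solution $x(w)$. The holonomy of this leaf around $w=0$ is a Möbius map different from the identity.

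The leaf meets $x=a$ at the zeros $w\neq0$ of $(a+\eta\nu)\Phi+\eta w\Phi'$. This is a transcendental entire function of order $1/2$, so it has infinitely many zeros. Thus the leaf contains points $(a,u)$ with $u\to\infty$, and it meets $S$ at arbitrarily small $t\ne0$. Since $l\ge2$, Proposition 4.1(d) applies. ∎

## 6. Ramification at infinity and the classification

The next lemma relates the composition of polynomials to the group $G$.

**Lemma 6.1.** *Let $c\ne\infty,\frac14$, and let $e$ divide $m$. One of the following holds.*

*(1) $P,Q\in\mathbb C[W]$ for a polynomial $W$ whose degree is divisible by $e$.*

*(2) There is $j\geq1$, not divisible by $e$, such that $h_\gamma\ne\mathrm{id}$ for every loop $\gamma$ along which $M$ returns to $1$ and*
$$I(\gamma)=\int_\gamma\frac{M^jv\,dv}{(v^2+v+c)^2}\ne0 .$$

**Proof:** Suppose $B$ is a series in $t^e$. Then $P$ and $Q$ are invariant under $t\mapsto e^{2\pi i/e}t$. By the polynomial form of Lüroth's theorem, $\mathbb C(P,Q)=\mathbb C(W)$ for a polynomial $W$, and $P,Q\in\mathbb C[W]$. Then $W$ is invariant too, so $e$ divides the order of its pole at $t=0$.

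Otherwise, let $j$ be the least exponent occurring in $B$ that is not divisible by $e$. Obtain $\Delta^0$ by deleting all terms of $B$ with such exponents. The germ $h^0_\gamma$ commutes with $t\mapsto e^{2\pi i/e}t$, so it has no term in $t^{j+1}$. By Lemma 2.2, the coefficient of $t^{j+1}$ in $h_\gamma$ is a nonzero multiple of $I(\gamma)$. ∎

We also need Pochhammer's formula [WW, §12.43]. Let $\alpha,\beta\notin\mathbb Z$. The integral of $s^{\alpha-1}(1-s)^{\beta-1}$ along the commutator of simple loops around $0$ and $1$ is a nonzero multiple of $\Gamma(\alpha)\Gamma(\beta)/\Gamma(\alpha+\beta)$. The factor depends only on the branch and on $\alpha,\beta$ modulo $\mathbb Z$.

**Proof of Theorem 3.1.** Each of (i)–(iii) implies finiteness, by Proposition 3.1, Corollary 5.1 and Proposition 5.2. For the converse, let $p,q$ be linearly independent. A non-resonant equation belongs to one of four cases.

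**Case 1: $c=\infty$.** We prove $(*)$. By Lemma 3.1 we may first pull back by $W=x^2$, so we can assume that $m$ is an integer.

The function $A$ vanishes to order $k=m-\deg P$, and $0<k<m$. Apply Lemma 2.2 with $\Delta^0=m(v^2-1)$ and $\gamma=[\gamma_1,\gamma_2]$. The germs of the comparison equation are linear, so $h^0_\gamma=\mathrm{id}$.

Put $\alpha=k/(2m)-1$. The coefficient of $t^{k+1}$ in $h_\gamma$ is a nonzero multiple of $\int_\gamma v^2(1-v^2)^{\alpha-1}dv$. For $\operatorname{Re}\alpha>0$ this integral reduces to one over $[-1,1]$. By analytic continuation in $\alpha$, it equals a nonzero multiple of
$$(1-e^{2\pi i\alpha})^2\,\frac{\Gamma(3/2)\,\Gamma(\alpha)}{\Gamma(\alpha+3/2)}\ne0 .$$
So $h_\gamma$ is parabolic of order $k$. The multiplier $\mu=e^{\pi i/m}$ of $h_1$ satisfies $\mu^{2k}\ne1$, and Proposition 4.1(a) gives $(*)$.

**Case 2: $c=0$.** By (2.3), $h_2$ is parabolic of order $k=2m-\deg Q$, and $0<k<2m$. The multiplier of $h_1$ is $e^{2\pi i/m}$. If $m\nmid2k$, then Proposition 4.1(a) gives $(*)$.

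So assume $m\mid2k$, and put $e=\gcd(m,k)$. Then $(\deg P,\deg Q)$ is one of
$$(e,e),\qquad(2e,e),\qquad(2e,3e).$$

Suppose alternative (2) of Lemma 6.1 holds. Take $\gamma=[\gamma_1^{m/e},\gamma_2]$. The integrand $M^j\,dv/(v(v+1)^2)$ has a simple pole at $0$, and it is multiplied by $e^{2\pi ij/e}$ along $\gamma_1^{m/e}$. So $I(\gamma)$ is a nonzero multiple of $e^{2\pi ij/e}-1$, and $h_\gamma$ is parabolic.

Since $e\mid k$, conjugation by $h_1^{m/e}$ preserves the leading coefficient of $h_2$. Hence $h_\gamma$ has order greater than $k$, and Proposition 4.1(b) gives $(*)$.

Suppose alternative (1) holds. Then $\deg W=e$, and there are three possibilities.

- The degrees $(e,e)$ would make $p,q$ linearly dependent.
- For the degrees $(2e,e)$, the polynomial $P$ is quadratic in $Q$. Either (iii) holds, or $l=2e<3e=k$ and Proposition 4.1(c) gives $(*)$.
- For the degrees $(2e,3e)$, Proposition 5.3 applies to the quotient, and Lemma 3.1 gives $(*)$.

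**Case 3: $c\ne\infty$ and $\delta\notin\mathbb Q$.** Apply Lemma 6.1 with $e=m$. Under alternative (1), $Q$ is quadratic in $P$, and Corollary 5.1 settles this case.

Under alternative (2), take $\gamma=[\gamma_1,\gamma_2]$. Put $\alpha=j\lambda_1-1$ and $\beta=j\lambda_2-1$; these are not integers. After the substitution $v=v_1(1-s)+v_2s$, Pochhammer's formula shows that $I(\gamma)$ is a nonzero multiple of
$$\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(\alpha+\beta+1)}\,(\beta v_1+\alpha v_2).$$
Here $\alpha+\beta+1=j/m-1\notin\mathbb Z$, and
$$\beta v_1+\alpha v_2=j(\lambda_2v_1+\lambda_1v_2)-(v_1+v_2)=1 .$$
So $h_\gamma$ is parabolic. The multiplier of $h_1$ is not a root of unity, and Proposition 4.1(a) gives $(*)$.

**Case 4: $c\neq\infty$, $\delta\in\mathbb Q$ and $\delta>1$.** Now $\lambda_1>\lambda_2>0$ are rational. We assume that $(*)$ fails and deduce (ii).

*Step 1: $G$ has no parabolic element.* Suppose it has one, of order $k$. By Proposition 4.1(a),(b), all parabolic elements have order $k$, and the character $\chi(h)=h'(0)^k$ takes only the values $\pm1$.

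Let $G_1$ be the subgroup of germs tangent to the identity. The coefficient of $t^{k+1}$ embeds $G_1$ in $(\mathbb C,+)$, and conjugation by $h$ multiplies this coefficient by $\chi(h)$.

An element $h$ of finite order with $\chi(h)=1$ is central in $G$. Indeed, it commutes with $G_1$, and any conjugate of $h$ has the form $hf$ with $f\in G_1$. Since $hf$ has finite order, $f=\mathrm{id}$.

It follows that if two of $h_0,h_1,h_2$ have finite order, then both have $\chi=-1$. Otherwise $G$ would be a finite abelian group.

A logarithmic node must have $1/\lambda_j=k$, so there is at most one. Hence $h_0$ and at least one of $h_1,h_2$ have finite order, and $\chi(h_0)=-1$. The three germs cannot all have finite order, because $\chi(h_0)=\chi(h_1)\chi(h_2)$. So one node is logarithmic. Proposition 4.2 with $h=h_0$ then gives $(*)$, a contradiction.

*Step 2: the leaves near $E$ are algebraic.* By Step 1, $G$ embeds in $\mathbb C^*$ through the multiplier. So $G$ is finite, and neither node is logarithmic.

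Let $\Omega$ be the disk $|v|\le|v_*|$ with small disks around $v_1,v_2$ removed. Since $G$ is finite, the leaf through a small $t\in S\setminus\{0\}$ contains a compact connected finite covering of $\Omega$. Its boundary curves can be capped as follows.

- A boundary curve near $v_j$ lies on a curve $t=Cs^{\lambda_j}$. It bounds a disk in the normalization of that curve.
- A boundary curve over $|v|=|v_*|$ lies on the graph of a solution from Lemma 2.1, over a Jordan curve close to a large circle $|x|=\mathrm{const}$. It bounds the part of that graph over the interior.

We obtain a compact Riemann surface on which $x$ and $u$ are meromorphic. So the leaf is algebraic.

There are thus infinitely many invariant algebraic curves. By Darboux's theorem [IY], this implies the existence of a rational first integral. ∎

## 7. Resonant equations

For resonant equations the group $G$ can be finite without a rational first integral, as Example 3.1 shows. The following argument does not use $G$.

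**Proposition 7.1.** *Let $p,q$ be linearly independent, and let $N$ be locally integrable on $\mathbb C^2$. Then almost every point lies on a leaf which is a closed analytic curve in the complement of the singular points.*

**Proof:** On the set $U=\{u(pu+q)\ne0\}$ the foliation is transversal to both the vertical and the horizontal lines. Call $(a,u),(b,u)\in U$ *equivalent* if they lie on one leaf.

This relation is the union of the graphs of countably many holomorphic functions $b=\beta_i(a,u)$. Each is defined on a connected open subset of $U$ by holonomy along a path. Let $\mu_i(a,u)$ be the derivative at $u$ of the corresponding holonomy from $x=a$ to $x=b$, in the coordinate $u$.

Let $H$ be a local submersive first integral at $(a,u)$, and let $\tilde H$ be its continuation to $(b,u)$. Then $\tilde H(\beta_i,u)=H(a,u)$ and $\mu_i=H_u/\tilde H_u$. Differentiation gives
$$\frac{\partial\beta_i}{\partial u}=(\mu_i-1)\frac{u}{p(b)u+q(b)},\qquad\frac{\partial\beta_i}{\partial a}\ne0 .\tag{7.1}$$

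Only countably many leaves have nontrivial holonomy, since each passes through an isolated fixed point of one of countably many holonomy maps. On all other leaves $\mu_i$ depends only on $(a,b,u)$. We write it as $\mu(a,b)$, suppressing $u$.

If $\mu(a,b)\ne1$, then $1/u$ is a limit cycle for $(a,b)$. So for fixed $a$, the area formula and (7.1) give
$$\int_{\mathbb C}\ \sum_{\substack{(b,u)\sim(a,u)\\|b|\le R}}|\mu(a,b)-1|^2\left|\frac u{p(b)u+q(b)}\right|^2d^2u\ \le\int_{|b|\le R}N(a,b)\,d^2b .\tag{7.2}$$
Hence, for almost every $(a,u)$, the sum is finite for all $R$.

Next we show that, for almost every $(a,u)$, only finitely many $b$ have $\mu(a,b)=1$. If $\mu_i\not\equiv1$, then $\{\mu_i=1\}$ is a null set. If $\mu_i\equiv1$, then by (7.1) the function $\beta_i$ does not depend on $u$. The map $(x,u)\mapsto(\beta_i(x),u)$ then preserves (2.1), which forces
$$(q/p)(\beta_i(a))=(q/p)(a).$$
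Since $q/p$ is nonconstant, this leaves finitely many values of $b$.

Let $Z$ be the union of the exceptional null sets found so far. Enlarge it to a union of equivalence classes. It remains null, because the maps $(a,u)\mapsto(\beta_i,u)$ are local biholomorphisms.

Take $(a,u)\notin Z$, and suppose that distinct points $(b_n,u)$ of its class converge to a point of $U$. For each $(b,u)$ in the class, the convergence of the sum in (7.2) gives $\mu(b,b_n)\to1$. The chain rule
$$\mu(a,b_n)=\mu(b,b_n)\,\mu(a,b)$$
then gives $\mu(a,b)=1$ for every such $b$. This contradicts the previous paragraph, since the class is infinite. So the class has no accumulation point in $U$.

Cover $U$ by countably many relatively compact flow boxes whose plaques are graphs over a $u$-disk. If a leaf has infinitely many plaques in one box, all these plaques lie in $Z$. By Fubini's theorem, such leaves fill a null set. So the plaques of almost every leaf do not accumulate in $U$.

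The set of regular points where the plaques of a leaf accumulate is a union of leaves. It therefore remains to check that the complement of $U$ contains no leaf. The line $u=0$ is not invariant. On $pu+q=0$, equation (2.1) reduces to $u\,du=0$. An invariant component of this curve would thus be a horizontal line, and $p,q$ would be linearly dependent. ∎

**Proof of Theorem 3.2.** The first statement is Proposition 3.1. Assume that (i) and (ii) fail. If the equation is non-resonant, Theorem 3.1 gives $N=\infty$ outside the curve $P(a)=P(b)$, and we are done.

So let the equation be resonant. Then $\lambda_2<0$ or $v_1=v_2$. Suppose that $N$ is locally integrable.

Let $\Sigma=\{v=\hat v(t)\}$ be the Briot–Bouquet solution at $v_2$. Take for $s$ the product of $v-\hat v(t)$ and a suitable nonvanishing function of $t$. The equation becomes
$$t\,ds/dt=\kappa s+s^2g(t,s),$$
where either $\kappa=1/\lambda_2<0$, or $\kappa=0$ and $g_0=g(0,0)\ne0$.

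Let $L$ be a closed leaf as in Proposition 7.1. By the Remmert–Stein theorem, its closure in $\mathbb C^2$ is an analytic curve. We show that either $L$ is algebraic or $L$ is the leaf containing $\Sigma$.

If $|u|/(1+|x|)^m$ is bounded on $L$, this curve is a finite branched covering of the $x$-plane. The symmetric functions of its sheets are entire and of polynomial growth. So $L$ is algebraic.

Otherwise, by Lemma 2.1, $L$ meets a fixed vertical line at points with $y\to0$. It therefore meets $S$ at points with $t\to0$, and accumulates at every regular point of $E$. So $L$ contains points $(t_n,s_n)$ with $t_n\to0$ and $s_n\to s_0$, for any small $s_0\ne0$ that we choose.

Follow $L$ from these points along the rays $t=t_ne^T$, $T\ge0$, until $|t|$ reaches a fixed small value $t_*$.

- If $\kappa<0$, then $|s|$ decreases exponentially in $T$.
- If $\kappa=0$, choose $s_0$ so that $\omega=-1/(g_0s)$ is large and positive at $s_0$. Then $d\omega/dT=g/g_0$ has real part at least $1/2$, so $s$ stays small and $\operatorname{Re}\omega\geq T/2$.

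In both cases the value of $s$ at the endpoint tends to $0$ as $n\to\infty$. So $L$ accumulates at a point of $\Sigma$ with $|t|=t_*$. This is a regular point of the foliation of $\mathbb C^2$. Since $L$ is closed, it is the leaf containing $\Sigma$.

Thus almost every leaf is algebraic. Darboux's theorem gives a rational first integral, contrary to our assumption. ∎

**Remark.** For a resonant equation without a rational first integral, Theorem 3.2 provides endpoints with arbitrarily many limit cycles. We have not proved that $N(a,b)=\infty$ for generic $(a,b)$ for every such equation.

## References

[BLL] M. Belliart, I. Liousse, F. Loray, Sur l'existence de points fixes attractifs pour les sous-groupes de $\mathrm{Aut}(\mathbb C,0)$, *C. R. Acad. Sci. Paris* 324 (1997), 443–446.

[Ch] C. Christopher, Abel equations: composition conjectures and the model problem, *Bull. London Math. Soc.* 32 (2000), 332–338.

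[CM] D. Cerveau, R. Moussu, Groupes d'automorphismes de $(\mathbb C,0)$ et équations différentielles $y\,dy+\cdots=0$, *Bull. Soc. Math. France* 116 (1988), 459–488.

[De] M. V. Demina, Integrability and solvability of polynomial Liénard differential systems, arXiv:2110.14306.

[FRY] J.-P. Françoise, N. Roytvarf, Y. Yomdin, Analytic continuation and fixed points of the Poincaré mapping for a polynomial Abel equation, *J. Eur. Math. Soc.* 10 (2008), 543–570.

[Ga] L. Gavrilov, Two lectures on the center-focus problem, arXiv:1811.10506.

[GK] N. Goncharuk, Yu. Kudryashov, Cheap complex limit cycles, arXiv:1702.00897.

[Il] Yu. Ilyashenko, Topology of phase portraits of analytic differential equations on a complex projective plane, *Trudy Sem. Petrovsk.* 4 (1978), 83–136.

[In] E. L. Ince, *Ordinary Differential Equations*, Dover, 1956.

[IY] Yu. Ilyashenko, S. Yakovenko, *Lectures on Analytic Differential Equations*, AMS, 2008.

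[Mi] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[Na] I. Nakai, Separatrices for non solvable dynamics on $\mathbb C,0$, *Ann. Inst. Fourier* 44 (1994), 569–599.

[OA] OpenAI, Uniform bounds for planar polynomial limit cycles, preprint, 2026.

[SRO] A. Shcherbakov, E. Rosales-González, L. Ortiz-Bobadilla, Countable set of limit cycles for the equation $dw/dz=P_n(z,w)/Q_n(z,w)$, *J. Dynam. Control Systems* 4 (1998), 539–581.

[WW] E. T. Whittaker, G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.

[Zo] H. Żołądek, Algebraic invariant curves for the Liénard equation, *Trans. Amer. Math. Soc.* 350 (1998), 1681–1701.
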